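\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\sh}{\mathcal{H}^1}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\hdiv}{H_{\mathrm{div}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\step}[2]{\medskip\noindent{\bf (#1)} \underline{#2}\ }

\title{A short proof of partial $\Gamma$-convergence for a Ginzburg-Landau
type model of highly anisotropic nematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the energy
\[
E_\e(u)=\frac12\int_\Omega\Big\{\e|\nabla u|^2+\frac1\e(|u|^2-1)^2
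+L(\dive u)^2\Big\}\,dx
\]
for planar vector fields with prescribed boundary values. Golovaty, Sternberg
and Venkatraman identified its $\Gamma$-limit at fields of bounded variation as
a bulk divergence term plus a cubic wall energy. We give a short,
self-contained proof of their theorem, for Lipschitz domains and $H^{1/2}$
boundary data. The lower bound comes from one complex identity. The recovery
sequence comes from one formula, a convolution with a shifted radial kernel of
variable width, and its energy is estimated by the theorems of Fubini and
Fatou. No covering or decomposition of the jump set is needed.
\end{abstract}

\section{Introduction}

In some nematic liquid crystals one type of elastic distortion costs far more
than the others, and the equal constants approximation misses the resulting
patterns. To describe a thin film in which splay is the expensive distortion,
Golovaty, Sternberg and Venkatraman \cite{GSV} proposed the energy
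\begin{equation}\label{energy}
E_\e(u):=F_\e(u)+\frac L2\int_\Omega(\dive u)^2\,dx,\qquad
F_\e(u):=\frac12\int_\Omega\Big\{\e|\nabla u|^2+\frac1\e(|u|^2-1)^2\Big\}\,dx .
\end{equation}
The domain $\Omega\subset\R^2$ is bounded and Lipschitz, $L>0$ is fixed, and
$\e>0$ tends to zero. Competitors $u:\Omega\to\R^2$ agree on $\partial\Omega$
with a given map $g\in H^{1/2}(\partial\Omega;\Sone)$.

Two familiar models lie on either side of \eqref{energy}. For $L=0$ it is a
multiple of the Ginzburg-Landau energy \cite{BBH}, and on fields
$u=\nabla^\perp\psi$ it is the Aviles-Giga energy \cite{ADM,AG,JK}. As in the
second model, limits of fields with bounded energy may have walls across which
the tangential component jumps. A wall may also lie on $\partial\Omega$, since
only the normal part of the boundary condition survives in the limit. The
limiting energy found in \cite{GSV} is
\begin{equation}\label{Ezero}
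E_0(u):=\frac L2\int_\Omega(\dive u)^2\,dx
+\frac16\int_{J_u}|u_+-u_-|^3\,d\sh
+\frac16\int_{\partial\Omega}|u_{\partial\Omega}-g|^3\,d\sh ,
\end{equation}
where $J_u\subset\Omega$ is the jump set, $u_\pm$ are the traces on it, and
$u_{\partial\Omega}$ is the boundary trace. The main theorem of that paper,
\cite[Theorem 3.2]{GSV}, gives the lower bound and a recovery sequence at every
admissible $u$ of bounded variation. Our purpose is to give a simpler proof of
it. We keep the $BV$ hypothesis, although limits of finite energy need not
satisfy it \cite{ADM,GSV}. For recent work on such limits in the Aviles-Giga
problem see \cite{TWW}, and for a weaker penalization of the divergence see
\cite{BMMPS}.

The recovery sequence is the harder half of the theorem, and two methods are
available, both developed for the Aviles-Giga energy. Conti and De Lellis
\cite{CD} mollify, select good jump points, cover them by families of balls,
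and insert one-dimensional profiles in rectangles inside the balls. The proof
outlined in \cite{GSV} follows this route. It involves four successive limits,
and it does not describe how the Dirichlet condition is attained. Poliakovsky
\cite{P05,P07,P08} instead convolves with a kernel that varies from point to
point. He first derives an exact formula for the limiting energy of a general
kernel, by blowing up integrals against the derivative of the limit field, and
then optimizes over kernels.

Our construction is closest to Poliakovsky's, and the idea of a varying kernel
is his. We shorten both stages of his method. First, an exact formula is
unnecessary. We divide the energy density by the total variation of the field
in a ball of radius comparable to $\e$, and apply Fubini's theorem. The
quotient is bounded, by the Poincar\'e estimate that also underlies \cite{CD}.
Since the total variation now stands in the denominator, its lower
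semicontinuity gives an \emph{upper} bound for the energy, and this bound is
sharp. This is Lemma \ref{fubini}. Dividing by the measure of a ball is a
familiar device in measure theory, but we have not seen it used for this
purpose. Second, all optimal wall profiles are rescalings of $\tanh$. One
explicit radial kernel therefore serves for every wall, and only its width, a
scalar function, has to be chosen. Shifting the kernel across $\partial\Omega$,
as in the mollifiers of \cite{EG}, yields the boundary condition and the
boundary wall without a separate construction.

For the lower bound we use the entropies of Jin and Kohn \cite{JK}, as does
\cite{GSV}. Following Aviles and Giga \cite{AG} and Ambrosio, De Lellis and
Mantegazza \cite{ADM}, we treat the two entropy productions as one
vector-valued measure. We write it in complex notation; compare \cite{LP}. This
avoids the localization along $J_u$ and the choice of frames in \cite{GSV}.

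Section 2 collects notation and the textbook facts about $BV$ functions that we
use. Section 3 contains Lemma \ref{fubini}, the theorem and its proof.

\section{Preliminaries}

We write $B_r(x)$ for an open disc, $B_r:=B_r(0)$, and $\nu_{\partial\Omega}$
for the outer unit normal. The space $\hdiv(\Omega)$ consists of the $L^2$
fields with divergence in $L^2$, and $H^1_g(\Omega;\R^2)$ of the $H^1$ fields
with trace $g$. Constants $C$ never depend on $\e$.

Since $\Omega$ is locally the subgraph of a Lipschitz function, there is
$c_0>0$ with
\begin{equation}\label{density}
|\Omega\cap B_r(x)|\ge c_0r^2\qquad\text{for }x\in\Omega,\ 0<r\le1 .
\end{equation}
We also need the following standard outward-pointing field.

\begin{lemma}\label{outward}
There are $V\in C_c^\infty(\R^2;\R^2)$ and $t_0>0$ such that
$x+t(V(x)+z)\notin\Omega$ whenever $x\in\partial\Omega$, $|z|\le1$ and
$0\le t\le t_0$.
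\end{lemma}

\begin{proof}
Suppose that $\Omega$ is given in an open set $O$ by $x_2<\gamma(x_1)$, with
$\gamma$ an $\ell$-Lipschitz function, and put $e=(0,\ell+1)$. A step from a
point of $O\setminus\Omega$ by $t(e+z)$, with $t\ge0$ and $|z|\le1$, raises
$x_2$ by at least $t\ell$ and $\gamma(x_1)$ by at most $t\ell$. So if it ends
in $O$, it ends outside $\Omega$. Cover $\partial\Omega$ by finitely many such
sets $O_i$, in rotated coordinates, with vectors $e_i$. Take nonnegative
$\phi_i\in C_c^\infty(O_i)$ with $\sum\phi_i=1$ on $\partial\Omega$, and set
$V=\sum\phi_ie_i$. One goes from $x\in\partial\Omega$ to $x+t(V(x)+z)$ by the
successive steps $t\phi_i(x)(e_i+z)$. For $t$ small, uniformly in $x$ and $z$,
each nonzero step starts and ends in the corresponding $O_i$. Hence no step
ends in $\Omega$.
\end{proof}

Let $U\in BV(\R^2;\R^2)$ be bounded. A point $y$ is a \emph{Lebesgue point} if
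$U(y+\e\,\cdot)$ converges in $L^1_{\rm loc}$ to a constant as $\e\to0$. It
belongs to the \emph{jump set} $J_U$ if $U(y+\e\,\cdot)$ converges in
$L^1_{\rm loc}$ to a step function
\begin{equation}\label{stepfn}
S_y(\xi)=U_\pm(y)\quad\text{for }\pm\xi\cdot\nu(y)>0,
\qquad U_+(y)\ne U_-(y),\quad |\nu(y)|=1 .
\end{equation}
We put $[f(U)]:=f(U_+)-f(U_-)$ and recall three facts from
\cite[Chapter 3]{AFP}.
\begin{itemize}
\item[(B1)] $|DU|$-almost every point is a Lebesgue point or a jump point. The
set $J_U$ is Borel and Lebesgue null, $U_\pm$ and $\nu$ can be chosen Borel,
and $DU=[U]\otimes\nu\,\sh$ on $J_U$.
\item[(B2)] If $f$ is smooth, then $f(U)\in BV_{\rm loc}$ and
$Df(U)=[f(U)]\otimes\nu\,\sh$ on $J_U$.
\item[(B3)] The total variation on an open set is lower semicontinuous under
convergence in distributions. If $a$ is the mean of $U$ on $B_r(x)$, then
$\int_{B_r(x)}|U-a|\le Cr\,|DU|(B_r(x))$.
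\end{itemize}

We close this section by turning boundary walls into interior ones. Fix a
compactly supported $G\in H^1(\R^2;\R^2)$ with trace $g$ on $\partial\Omega$.
After projecting its values onto the closed unit disc we may assume
$|G|\le1$. Given $u\in\hdiv(\Omega)\cap BV(\Omega;\Sone)$ with
$u_{\partial\Omega}\cdot\nu_{\partial\Omega}=g\cdot\nu_{\partial\Omega}$, set
\begin{equation}\label{ext}
U:=u\ \text{ in }\Omega,\qquad U:=G\ \text{ in }\R^2\setminus\Omega .
\end{equation}
By the trace and gluing theorems \cite[Sections 3.7--3.8]{AFP}, $U$ lies in
$BV(\R^2;\R^2)$ and
$DU=(g-u_{\partial\Omega})\otimes\nu_{\partial\Omega}\,\sh$ on
$\partial\Omega$. Up to an $\sh$-null set, $J_U$ is the union of $J_u$ and
$\{u_{\partial\Omega}\ne g\}\subset\partial\Omega$, and on the latter set the
traces of $U$ are $u_{\partial\Omega}$ and $g$. As the normal components of
these traces agree, $\dive U\in L^2(\R^2)$. Therefore
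\begin{equation}\label{traces}
|U_\pm|=1\quad\text{and}\quad[U]\cdot\nu=0\qquad\sh\text{-a.e. on }J_U .
\end{equation}
With $b:=\frac12|[U]|$, which is at most $1$ and is $\sh$-integrable on $J_U$,
we can write
\begin{equation}\label{W}
E_0(u)=\frac L2\int_\Omega(\dive u)^2\,dx+W,\qquad
W:=\frac43\int_{J_U}b^3\,d\sh .
\end{equation}

\section{Partial $\Gamma$-convergence on a general domain}

We begin with the lemma that takes the place of covering arguments. It says
that a density controlled by the squared oscillation of $U$ at scale $\e$ can
be estimated one jump point at a time.

\begin{lemma}\label{fubini}
Let $U\in BV(\R^2;\R^2)$ be bounded and let $R>0$. Suppose that the Borel
functions $h_\e:\R^2\to[0,\infty)$ satisfy, for small $\e$,
\begin{equation}\label{H1}
h_\e(x)^{1/2}\le\frac C{\e^2}\int_{B_{R\e}(x)}|U-a|
\qquad\text{for all }x\in\R^2\text{ and }a\in\R^2 .
\end{equation}
Suppose also that $\Theta:J_U\times\R\to[0,\infty)$ is Borel and that, for
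$\sh$-a.e. $y\in J_U$,
\begin{equation}\label{H2}
\limsup_{\e\to0}h_\e(y+\e\xi)\le\Theta\big(y,\xi\cdot\nu(y)\big)
\qquad\text{for all }\xi\in\R^2 .
\end{equation}
Then
\[
\limsup_{\e\to0}\frac1\e\int_{\R^2}h_\e\,dx
\le\int_{J_U}\int_\R\Theta(y,t)\,dt\,d\sh(y).
\]
\end{lemma}

\begin{proof}
Put $q_\e(x):=\e^{-1}|DU|(B_{R\e}(x))$. Taking $a=0$ in \eqref{H1} gives
$h_\e\le C$. Taking for $a$ the mean of $U$ on $B_{R\e}(x)$ gives
$h_\e^{1/2}\le Cq_\e$, by (B3). Hence, with the convention $0/0=0$,
\begin{equation}\label{quot}
h_\e/q_\e\le Ch_\e^{1/2}\le C .
\end{equation}
Writing $h_\e=(h_\e/q_\e)\,q_\e$ and using Fubini's theorem, we find
\begin{equation}\label{fub}
\frac1\e\int_{\R^2}h_\e\,dx=\int_{\R^2}\Phi_\e\,d|DU|,\qquad
\Phi_\e(y):=\int_{B_R}\frac{h_\e}{q_\e}(y+\e\xi)\,d\xi\le C .
\end{equation}

If $y$ is a Lebesgue point with value $a$, then \eqref{H1} and \eqref{quot}
give $\Phi_\e(y)\le C\e^{-2}\int_{B_{2R\e}(y)}|U-a|\to0$.

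Now let $y$ be a jump point at which \eqref{H2} holds. The number
$q_\e(y+\e\xi)$ is the total variation of $U(y+\e\,\cdot)$ on $B_R(\xi)$. So
for $\xi\in B_R$, lower semicontinuity gives
\[
\liminf_{\e\to0}q_\e(y+\e\xi)\ge|DS_y|(B_R(\xi))=|[U](y)|\,l(\xi\cdot\nu)>0,
\qquad l(t):=2\sqrt{R^2-t^2}.
\]
But $l(t)$ is also the length of the chord $\{\xi\in B_R:\xi\cdot\nu=t\}$.
Fatou's lemma, which applies by \eqref{quot}, thus yields
\[
\limsup_{\e\to0}\Phi_\e(y)
\le\int_{B_R}\frac{\Theta(y,\xi\cdot\nu)}{|[U](y)|\,l(\xi\cdot\nu)}\,d\xi
=\frac1{|[U](y)|}\int_{-R}^R\Theta(y,t)\,dt .
\]
By (B1) these two cases cover $|DU|$-almost every $y$, and
$|DU|=|[U]|\,\sh$ on $J_U$. Since $|DU|$ is finite, Fatou's lemma applied in
\eqref{fub} completes the proof.
\end{proof}

We can now state and prove the theorem of \cite{GSV}.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and
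$g\in H^{1/2}(\partial\Omega;\Sone)$. Let
$u\in\hdiv(\Omega)\cap BV(\Omega;\Sone)$ satisfy
$u_{\partial\Omega}\cdot\nu_{\partial\Omega}=g\cdot\nu_{\partial\Omega}$.

\noindent{\rm(i)} If $u_\e\in H^1_g(\Omega;\R^2)$ converges to $u$ strongly in
$L^2$ and weakly in $\hdiv(\Omega)$, then
\[
\liminf_{\e\to0}E_\e(u_\e)\ge E_0(u).
\]
{\rm(ii)} There are $w_\e\in H^1_g(\Omega;\R^2)$ converging to $u$ strongly in
$\hdiv(\Omega)$ such that
\[
\lim_{\e\to0}E_\e(w_\e)=E_0(u).
\]
\end{thm}

\begin{proof}
Throughout, $U$, $b$ and $W$ are as in \eqref{ext}--\eqref{W}.

\medskip\noindent{\bf (i)} The divergence term is weakly lower semicontinuous,
so it suffices to show that $\liminf F_\e(u_\e)\ge W$. Passing to a
subsequence, we may assume that $F_\e(u_\e)$ has a finite limit.

\step{a}{An identity:}
Identify $\R^2$ with $\mathbb C$, and let
$\partial=\frac12(\partial_1-i\partial_2)$ and
$\dbar=\frac12(\partial_1+i\partial_2)$. For $w\in L^4(\R^2;\mathbb C)$ with
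$\dive w\in L^2$, define the distribution
\[
Q(w):=\dbar\big(|w|^2w-2w\big)+\tfrac13\,\partial(w^3)-w^2\dive w .
\]
If $w\in H^1$, then
$\dbar(|w|^2w)=2|w|^2\dbar w+w^2\,\overline{\partial w}$ and
$\partial w+\overline{\partial w}=\dive w$, so that
\[
Q(w)=2(|w|^2-1)\,\dbar w .
\]
Since $4|\dbar w|^2=|\nabla w|^2-2\det\nabla w$, it follows that
\begin{equation}\label{JK}
|Q(w)|\le\frac12\Big\{\e|\nabla w|^2+\frac1\e(|w|^2-1)^2\Big\}
-\e\det\nabla w .
\end{equation}

\step{b}{Passage to the limit:}
Extend $u_\e$ by $G$ to a field $U_\e\in H^1(\R^2;\R^2)$. The Jacobian of such
a field has integral zero over $\R^2$, so $\int_\Omega\det\nabla u_\e$ does not
depend on $\e$. Thus \eqref{JK} gives
\begin{equation}\label{L1}
\int_\Omega|Q(U_\e)|\,dx\le F_\e(u_\e)+C\e .
\end{equation}
Considering the cases $|u_\e|\le2$ and $|u_\e|>2$, one sees that
$|u_\e-u|^4\le9|u_\e-u|^2+9(|u_\e|^2-1)^2$ in $\Omega$. Hence $U_\e\to U$ in
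$L^4$. As $\dive U_\e\rightharpoonup\dive U$ in $L^2$, we obtain
\[
\mathbf 1_\Omega\,Q(U_\e)=Q(U_\e)-\mathbf 1_{\R^2\setminus\Omega}\,Q(G)
\ \longrightarrow\ \mu:=Q(U)-\mathbf 1_{\R^2\setminus\Omega}\,Q(G)
\]
in distributions. By \eqref{L1}, $\mu$ is a measure with
$|\mu|(\R^2)\le\lim F_\e(u_\e)$.

\step{c}{The mass on the jump set:}
The terms $U^2\dive U$ and $Q(G)$ are integrable functions and do not charge
$J_U$. By (B2), the density of $\mu$ on $J_U$ with respect to $\sh$ is
therefore $\frac12\nu\,[\,|U|^2U-2U\,]+\frac16\bar\nu\,[U^3]$. By
\eqref{traces} we can write $U_\pm=\nu e^{\pm i\theta}$ with $|\sin\theta|=b$,
and the density becomes
\[
i\nu^2\Big(-\sin\theta+\frac13\sin3\theta\Big)=-\frac43\,i\nu^2\sin^3\theta .
\]
Hence $|\mu|(J_U)=W$, which proves (i).

\bigskip\noindent{\bf (ii)} Fix $\delta\in(0,1)$. The constants $C$ below may
depend on $\delta$.

\step{a}{The kernel:}
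Let $\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ on
$[0,\frac12]$ and to $0$ on $[1,\infty)$. For $T\ge1$ put
\[
K(s):=c_T\,\chi(s/T^2)\sech^2\!\sqrt s,\qquad k(t):=K(t^2),\qquad
p(t):=\int_{-t}^tk(s)\,ds,
\]
with $c_T$ chosen so that $\int_\R k=1$. The function $K$ is nonincreasing, and
it is smooth on $[0,\infty)$ because $\cosh\sqrt s$ is a power series in $s$.
As $T\to\infty$ we have $c_T\to\frac12$, $p\to\tanh$ and $p'\to\sech^2$, while
$p'+(1-p^2)\le Ce^{-2|t|}$ uniformly in $T$. Since $\int_\R\sech^4=\frac43$, we
can fix $T$ so that
\begin{equation}\label{profile}
\int_\R(p')^2\,dt\le\frac43+\delta,\qquad
\int_\R(1-p^2)^2\,dt\le\frac43+\delta .
\end{equation}
Following the classical inversion formula of Abel, define
\[
\rho(z):=-\frac1\pi\int_\R K'(|z|^2+s^2)\,ds,\qquad z\in\R^2 .
\]
This function is smooth, radial, nonnegative and supported in
$\overline{B_T}$. Its integral along any line at distance $|t|$ from the origin
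is
\[
-\frac1\pi\iint_{\R^2}K'(t^2+\sigma^2+s^2)\,d\sigma\,ds
=-\int_0^\infty K'(t^2+r)\,dr=k(t).
\]
Consequently $\int\rho=1$, and for every unit vector $n$,
\begin{equation}\label{marginal}
\int_{\R^2}\rho(z)\sgn(t+z\cdot n)\,dz=p(t).
\end{equation}

\step{b}{The width:}
The optimal width of a wall is $\e/b$, so we need a smooth positive substitute
for $b$. The measure $b\,\sh$ on $J_U$ is finite, so there is
$\beta\in C_c^\infty(\R^2;[0,1])$ with
$\int_{J_U}|\beta-b|\,b\,d\sh\le\delta^2$. Set $\lambda:=\beta+\delta$. On
$J_U$ we have
\[
\lambda b^2+\frac{b^4}\lambda-2b^3=\frac{b^2(\lambda-b)^2}\lambda
\le\frac b\delta\,\big(2|\beta-b|+2\delta^2\big).
\]
With $C_0:=2+2\int_{J_U}b\,d\sh$, which does not depend on $\delta$, this gives
\begin{equation}\label{width}
\int_{J_U}\Big(\lambda b^2+\frac{b^4}\lambda\Big)\,d\sh
\le2\int_{J_U}b^3\,d\sh+C_0\delta .
\end{equation}

\step{c}{The construction:}
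With $V$ from Lemma \ref{outward}, define
\begin{equation}\label{formula}
w_\e:=G+M_\e(U-G),\qquad
M_\e f(x):=\int_{\R^2}\rho(z)\,
f\Big(x+\frac\e{\lambda(x)}\big(TV(x)+z\big)\Big)\,dz .
\end{equation}
Equivalently, $M_\e f(x)=\int\eta(x,z)f(x+\e z)\,dz$, where
$\eta(x,z):=\lambda(x)^2\rho\big(\lambda(x)z-TV(x)\big)$. The kernel $\eta$ is
smooth and nonnegative, is bounded together with its derivatives, and is
supported in $\{|z|<R\}$ for some $R$. It satisfies $\int\eta(x,z)\,dz=1$, so
$\nabla_x\eta$ and $\nabla_z\eta$ have integral zero in $z$. For $f\in L^2$ the
function $M_\e f$ is smooth, and
\begin{equation}\label{deriv}
\partial_jM_\e f=N^j_\e f-\frac1\e\int\partial_{z_j}\eta(x,z)f(x+\e z)\,dz,
\qquad N^j_\e f(x):=\int\partial_{x_j}\eta(x,z)f(x+\e z)\,dz .
\end{equation}
Subtracting $f(x)$ under the integral signs, we obtain
\begin{equation}\label{transl}
\|M_\e f-f\|_{L^2}+\|N^j_\e f\|_{L^2}
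\le C\sup_{|z|\le R\e}\|f(\cdot+z)-f\|_{L^2}\longrightarrow0 .
\end{equation}

The field $v:=U-G$ vanishes outside $\Omega$. By Lemma \ref{outward},
$M_\e v=0$ on $\partial\Omega$ once $\e T/\delta\le t_0$, and then
$w_\e\in H^1_g(\Omega;\R^2)$. Since $\dive v\in L^2(\R^2)$, integration by
parts in \eqref{deriv} gives
$\dive M_\e v=M_\e\dive v+\sum_jN_\e^jv_j$. Hence, by \eqref{transl},
\begin{equation}\label{strong}
w_\e\to u\quad\text{strongly in }\hdiv(\Omega).
\end{equation}

Next write $w_\e=m_\e+r_\e$, with $m_\e:=M_\e U$ and $r_\e:=G-M_\e G$. Because
$G\in H^1$, \eqref{deriv} and \eqref{transl} give $\|r_\e\|_{L^2}\le C\e$ and
$\|\nabla r_\e\|_{L^2}\le C$. Moreover $|m_\e|\le1$ and $|w_\e|\le3$, so
$\big||w_\e|^2-|m_\e|^2\big|\le4|r_\e|$. The triangle inequality in $L^2$ now
shows that
\begin{equation}\label{reduce}
\sqrt{2F_\e(w_\e)}\le\sqrt{2F_\e(m_\e)}+\sqrt\e\,\|\nabla r_\e\|_{L^2}
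+\frac4{\sqrt\e}\|r_\e\|_{L^2}\le\sqrt{2F_\e(m_\e)}+C\sqrt\e .
\end{equation}

\step{d}{The wall energy:}
We apply Lemma \ref{fubini} to
\[
h_\e:=\mathbf 1_\Omega\,\big\{\e^2|\nabla m_\e|^2+(1-|m_\e|^2)^2\big\},
\qquad\text{for which}\quad F_\e(m_\e)=\frac1{2\e}\int_{\R^2}h_\e\,dx .
\]

To check \eqref{H1}, let $\e\le\min\{1,1/R\}$, $x\in\Omega$ and $a\in\R^2$, and
put $I:=\e^{-2}\int_{B_{R\e}(x)}|U-a|$. Applying the definition of $M_\e$ and
\eqref{deriv} to $U-a$ gives $|m_\e(x)-a|+\e|\nabla m_\e(x)|\le CI$. Since
$\big|1-|a|\big|\le|U-a|$ a.e. in $\Omega$, \eqref{density} gives
$\big|1-|a|\big|\le CI$. Therefore
\[
0\le1-|m_\e(x)|^2\le2\big|1-|a|\big|+2|m_\e(x)-a|\le CI,
\]
and \eqref{H1} follows.

To check \eqref{H2}, let $y\in J_U$ satisfy \eqref{traces}. Then
$S_y(\xi)=\bar U+d\sgn(\xi\cdot\nu)$, where $\bar U:=\frac12(U_++U_-)$ and
$d:=\frac12[U]$ satisfy
\[
\bar U\cdot d=0,\qquad |d|=b,\qquad |\bar U|^2=1-b^2 .
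\]
Since $U(y+\e\,\cdot)\to S_y$ in $L^1_{\rm loc}$, the functions
\[
\xi\mapsto m_\e(y+\e\xi)=\int\eta(y+\e\xi,\zeta-\xi)\,U(y+\e\zeta)\,d\zeta
\]
converge pointwise, together with their gradients, to
\[
\int\eta(y,\zeta-\xi)\,S_y(\zeta)\,d\zeta
=\bar U+d\,p(\lambda\,\xi\cdot\nu+\tau).
\]
Here $\lambda=\lambda(y)$ and $\tau=TV(y)\cdot\nu$, and the equality is
\eqref{marginal}. Thus \eqref{H2} holds with
\[
\Theta(y,t)=\lambda^2b^2\,p'(\lambda t+\tau)^2
+b^4\big(1-p(\lambda t+\tau)^2\big)^2 .
\]
By \eqref{profile},
$\int_\R\Theta(y,t)\,dt\le(\frac43+\delta)(\lambda b^2+b^4/\lambda)$; the shift
$\tau$ has no effect. Lemma \ref{fubini}, \eqref{width} and \eqref{reduce} now
give
\begin{equation}\label{final}
\limsup_{\e\to0}F_\e(w_\e)
\le\Big(\frac43+\delta\Big)\Big(\int_{J_U}b^3\,d\sh+\frac{C_0\delta}2\Big).
\end{equation}

The right side of \eqref{final} tends to $W$ as $\delta\to0$. Letting
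$\delta=\delta(\e)$ tend to zero slowly enough, we obtain
$w_\e\in H^1_g(\Omega;\R^2)$ satisfying \eqref{strong} and
$\limsup F_\e(w_\e)\le W$. By \eqref{W} this gives
$\limsup E_\e(w_\e)\le E_0(u)$, and part (i) supplies the reverse inequality
for the lower limit.
\end{proof}

\begin{rmrk}
The fields $w_\e$ do not depend on $L$, so one family is a recovery sequence
for all $L>0$ at once. The $BV$ hypothesis is essential to the argument, since
Lemma \ref{fubini} integrates against the finite measure $|DU|$.
\end{rmrk}

\end{document}
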